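\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Leg}{\mathfrak L}
\newcommand{\Lega}{\widehat{\mathfrak L}}
\newcommand{\Tr}{\mathfrak T}
\newcommand{\Tra}{\widehat{\mathfrak T}}
\newcommand{\HFKm}{\mathrm{HFK}^-}
\newcommand{\CFKm}{\mathrm{CFK}^-}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\del}{\partial}

\begin{document}

\title[Contact surgeries and the Legendrian invariant]
{Contact surgeries and the Legendrian invariant:\\
a count along the binding}
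\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Stipsicz that the
Legendrian and transverse invariants in knot Floer homology are natural
under contact $(+1)$--surgery. The proof uses one Heegaard triple and one
formula, which computes the total multiplicity of a domain along the
binding of an open book.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an oriented, null--homologous Legendrian knot in a closed
contact 3--manifold $(Y,\xi)$. An open book carrying $L$ on a page gives
a Heegaard diagram with a distinguished generator. Lisca, Ozsv\'ath,
Stipsicz and Szab\'o \cite{LOSS} showed that this generator defines
invariants
\[
\Leg(Y,\xi,L)\in\HFKm(-Y,L),\qquad \Lega(Y,\xi,L)\in\HFKa(-Y,L).
\]
Applied to a Legendrian approximation of a transverse knot, they give
the transverse invariants $\Tr$ and $\Tra$. As in \cite{LOSS,OS},
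coefficients are taken in $\F=\Z/2\Z$. Our aim is a short proof of the
following result of Ozsv\'ath and Stipsicz.

\begin{thm}[{\cite[Theorem~1.1]{OS}}]\label{t:main}
Let $L$ and $S$ be disjoint Legendrian knots in $(Y,\xi)$, with $L$
oriented. Write $(Y_S,\xi_S,L_S)$ for the result of contact
$(+1)$--surgery along $S$, and $W$ for the surgery cobordism. Assume that
$L$ and $L_S$ are null--homologous. Then there is a $\SpinC$ structure
$\s_0$ on $W$ such that the surgery maps
$F_{S,\s}\colon\HFKm(-Y,L)\to\HFKm(-Y_S,L_S)$ satisfy
\[
F_{S,\s}\bigl(\Leg(Y,\xi,L)\bigr)=
\begin{cases}
\Leg(Y_S,\xi_S,L_S)&\text{if }\s=\s_0,\\
0&\text{if }\s\neq\s_0.
\end{cases}
\]
The same formula holds for $\Lega$ in $\HFKa$.
\end{thm}

If $\Leg(Y_S,\xi_S,L_S)\neq0$, the formula determines $\s_0$. In general
the uniqueness of $\s_0$ is a statement about chains, both here and in
\cite{OS}: it is the only $\SpinC$ structure whose chain map is nonzero
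on the distinguished generator. A transverse knot disjoint from $S$ has a
Legendrian approximation in a neighborhood which misses $S$, so we also
obtain:

\begin{cor}
Theorem~\ref{t:main} remains true with a transverse knot in place of
$L$, and with $\Tr$, $\Tra$ in place of $\Leg$, $\Lega$. \qed
\end{cor}

In \cite{OS} the Dehn twist describing the surgery is performed on the
page which carries the distinguished generator, and the resulting diagram
is not adapted to the new open book. One therefore makes a finger move to
create an intermediate generator, shows that it is a cycle, and counts
triangles twice, first for the surgery and then for the handleslides
leading back to an adapted diagram. Other approaches have appeared since.
Sahamie \cite{Sahamie} studies $\Lega$ through an exact sequence for Dehn
twists. Tovstopyat-Nelip \cite{TN} derives naturality statements from the
comultiplicativity of the braid invariant of \cite{BVV}. Wan \cite{Wan}
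treats positive integer surgeries on rational homology spheres by capping
off a binding component of a stabilized open book.

We put the twist on the opposite page, so that both diagrams are adapted
from the start. This Heegaard triple is not new. Apart from the second
basepoint, it is the one used by Honda, Kazez and Mati\'c for the contact
class \cite[Proposition~3.7]{HKM}, and their argument is the closest to
ours. The same configuration of arcs underlies Baldwin's comultiplication
\cite{Baldwin} and its adaptation to the Legendrian invariant by Baker and
Onaran \cite{BO}. In \cite{HKM,Baldwin}, domains are controlled by local
analysis of the regions around the intersection points. We replace that
analysis by one identity, Lemma~\ref{l:binding}, which is read off along
the binding. For a triangle with inputs $\Theta,\uu$ and output $\y$
which misses the basepoint $z$, it says that
\[
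\text{total multiplicity along the binding}=|\Theta|+|\y|-2|\uu|,
\]
where $|\cdot|$ counts the coordinates lying on the distinguished page.
When $\uu$ is the distinguished generator, the right side is at most
zero, and positivity leaves a single triangle. The same identity proves
admissibility. It is in the spirit of the description of the contact
class by the filtration coming from the binding \cite{OSzcont,BVV}.

Section~\ref{s:prelim} recalls the definitions and the standard facts
that we use. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}; no
result of \cite{OS}, and no naturality theorem for the contact class,
enters the argument.

\section{Preliminaries}\label{s:prelim}

\subsection{Knot Floer homology}

We follow \cite{HolDisk,OSzknot}. If $(\Sigma,\alpha,\beta)$ is a genus
$g$ Heegaard diagram for $Y$, with basepoints $z,w$ specifying $L$, then
$\CFKm(-Y,L)$ is the complex of $(\Sigma,\beta,\alpha,z,w)$. It is freely
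generated over $\F[U]$ by $\mathbb T_\beta\cap\mathbb T_\alpha$, and its
differential counts disks with $n_z=0$, weighted by $U^{n_w}$. The hat
version is obtained by setting $U=0$.

A \emph{domain} $D$ in a diagram with curves $\alpha,\beta,\gamma$ is an
integer combination of the regions cut out by the curves. Its boundary
splits as $\del_\alpha D+\del_\beta D+\del_\gamma D$, and $D$ is
\emph{periodic} if all three terms are cycles. The diagram is (weakly)
\emph{admissible} if the only periodic domain with $D\geq0$ and
$n_z(D)=0$ is zero. This makes all counts with $n_z=0$ finite. As usual,
we identify classes of Whitney disks and triangles with their domains.

\subsection{Legendrian invariants}\label{ss:leg}

An open book $(P,\phi)$ presents $Y$ as $P\times[0,1]$, with $(p,1)$
glued to $(\phi(p),0)$ and each interval over $\del P$ collapsed. The
handlebodies $H_\alpha=P\times[0,\frac12]$ and
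$H_\beta=P\times[\frac12,1]$ meet along $\Sigma=P_+\cup-P_-$, where
$P_+=P\times\{\frac12\}$ and $P_-=P\times\{0\}$. We identify $P$ with
$P_+$, and write $\overline{a}$ for the copy in $P_-$ of an arc
$a\subset P$.

Suppose that the open book supports $\xi$ and that $L$ lies on $P$. Let
$a_1,\dots,a_g$ be a \emph{basis}, that is, a system of disjoint arcs
cutting $P$ into a disk, such that $L$ crosses $a_1$ once and misses the
other arcs. Let $b_i$ be a \emph{push--off} of $a_i$: a small translate
whose endpoints are moved in the direction of $\del P$ and which crosses
$a_i$ once, positively. Set
\[
\alpha_i=a_i\cup\overline{a_i},\qquad
\beta_i=b_i\cup\overline{\phi(b_i)}.
\]
The arcs cut $P$ into one large region and $2g$ thin strips. Put $z$ in
the large region and $w$ in the strip at one end of $a_1$. The two ends
give the two orientations of $L$, so the correct end depends only on the
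direction in which $L$ crosses $a_1$. We call this an \emph{adapted}
diagram. Its \emph{distinguished generator} $\{a_i\cap b_i\}_{i=1}^g$ is a
cycle, whose homology classes are by definition $\Leg(Y,\xi,L)$ and
$\Lega(Y,\xi,L)$ \cite{LOSS}.

We need two standard facts about open books; see
\cite[Sections~4 and~5]{Etnyre} and \cite[Section~2]{LOSS}.
\begin{enumerate}
\item[(O1)] Every Legendrian link lies in a connected Legendrian graph
whose ribbon is a page of a supporting open book. The page framing of the
link is its contact framing.
\item[(O2)] Contact $(+1)$--surgery along a Legendrian knot $S$ on a page
is supported by the open book obtained by cutting along a page and
regluing by a left--handed Dehn twist along $S$. The surgery takes place
near $S$, and a Legendrian knot on the page which misses $S$ is given by
the same curve in the new open book.
\end{enumerate}

\subsection{Maps induced by surgery}\label{ss:maps}

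Let $S\subset H_\beta$ be a framed knot disjoint from $L$. A triple
$(\Sigma,\alpha,\beta,\gamma,z,w)$ is \emph{subordinate} to $S$ if the
following conditions hold for some index $k$.
\begin{enumerate}
\item[(S1)] The disks bounded by the $\beta_i$, $i\neq k$, cut $H_\beta$
into a solid torus with core $S$. The curve $\gamma_k$ misses these
disks, meets $\beta_k$ once, and represents the framing.
\item[(S2)] For $i\neq k$, the curve $\gamma_i$ is a translate of
$\beta_i$, and the two curves meet in two points and cobound two thin
bigons.
\item[(S3)] The arc $L\cap H_\beta$ is obtained by pushing in an arc of
$\Sigma$ which joins $z$ to $w$ and misses $\beta$, $\gamma$ and the
bigons.
\end{enumerate}
Let $\Theta$ be the top generator of $(\Sigma,\gamma,\beta)$. It consists
of $\gamma_k\cap\beta_k$ and, for each $i\neq k$, the point at which the
$\gamma$--sides of the two bigons start. For an admissible subordinate
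triple, $F_{S,\s}$ is induced by the chain map
\begin{equation}\label{e:map}
f_\s(\uu)=\sum_{\y\in\mathbb T_\gamma\cap\mathbb T_\alpha}\
\sum_{\substack{\psi\in\pi_2(\Theta,\uu,\y),\ \s(\psi)=\s\\
\mu(\psi)=0,\ n_z(\psi)=0}}
\#\mathcal M(\psi)\,U^{n_w(\psi)}\,\y ,
\end{equation}
which counts triangles in $(\Sigma,\gamma,\beta,\alpha,z,w)$; see
\cite[Section~4]{HolDiskFour} and \cite[Section~8]{OSzknot}. This is also
how the map is defined in \cite{OS}. Its independence of the triple is
not claimed there and is not used below, but it is now known
\cite{Juhasz,Zemke}.

The domain $D$ of a class in $\pi_2(\Theta,\uu,\y)$ satisfies
\begin{equation}\label{e:corners}
\del\del_\beta D=\Theta-\uu,\qquad
\del\del_\gamma D=\y-\Theta,\qquad
\del\del_\alpha D=\uu-\y .
\end{equation}
We use two basic facts about holomorphic triangles \cite{HolDisk}. A class
with a holomorphic representative has $D\geq0$. A class whose domain
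consists of $g$ disjoint triangular regions has $\mu=0$ and
$\#\mathcal M=1$, by the Riemann mapping theorem.

\section{The Legendrian invariant under contact $(+1)$--surgery}
\label{s:proof}

\subsection{The Heegaard triple}

Apply (O1) to $L\cup S$, obtaining a graph $G$ and an open book
$(P,\phi)$. Delete one edge from $L$ and one from $S$, and extend what
remains of $L\cup S$ to a spanning tree of $G$. The arcs dual to the edges
outside the tree form a basis $a_1,\dots,a_g$ of the ribbon $P$. We number
them so that $L$ meets only $a_1$ and $S$ meets only $a_2$, each exactly
once.

Choose disjoint thin bands $N_i$ around the $a_i$, with oriented
coordinates $(s,t)\in[-2,2]\times[-1,1]$ in which
$N_i\cap\del P=\{t=\pm1\}$ and $a_i=\{s=t\}$. The arcs
\[
b_i=\{s=-t\},\qquad c_i=\{s=\tfrac12\}
\]
are both push--offs of $a_i$; see Figure~\ref{f:band}. Put
\[
x_i=a_i\cap b_i,\qquad \theta_i=b_i\cap c_i,\qquad x_i'=c_i\cap a_i,
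\]
and let $\Delta_i=\{|t|\leq s\leq\frac12\}$ be the triangle with these
vertices. Its oriented boundary runs from $x_i$ along $b_i$ to $\theta_i$,
then along $c_i$ to $x_i'$, and back along $a_i$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.8]
\fill[gray!35] (0,0)--(.5,-.5)--(.5,.5)--cycle;
\draw[very thick] (-2,1)--(2,1);
\draw[very thick] (-2,-1)--(2,-1);
\draw[dotted] (-2,-1)--(-2,1);
\draw[dotted] (2,-1)--(2,1);
\draw (-1,-1)--(1,1) node[above]{$a_i$};
\draw (1,-1)--(-1,1) node[above]{$b_i$};
\draw (.5,-1)--(.5,1) node[above]{$c_i$};
\fill (0,0) circle (.025) node[left=3pt]{$x_i$};
\fill (.5,-.5) circle (.025) node[right=3pt]{$\theta_i$};
\fill (.5,.5) circle (.025) node[right=3pt]{$x_i'$};
\node at (.31,0) {$\Delta_i$};
\node at (.69,.875) {$w$};
\node at (1.5,.875) {$z$};
\draw[->] (-1.35,1.12)--(-1.85,1.12);
\draw[->] (1.35,-1.12)--(1.85,-1.12);
\end{tikzpicture}
\caption{{\bf The band $N_i$.} The thick lines lie on the binding, and the
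arrows give its orientation. The basepoints are present only for $i=1$.}
\label{f:band}
\end{figure}

The coordinates on $N_1$ may be rotated by $\pi$ before $c_1$ is chosen,
so we can assume that the orientation of $L$ selects the end $t=1$. We
can also assume that $L\cap N_1=\{t=\frac78\}$. In $N_1$, set
\[
z=(\tfrac32,\tfrac78),\qquad w=(\tfrac34,\tfrac78).
\]
Then $w$ lies in the upper strip between $a_1$ and $b_1$, and also in the
upper strip between $a_1$ and $c_1$.

Removing the bands $N_i$ with $i\neq2$ from $P$ leaves an annulus $A$
with core $S$. Extend the coordinates of $N_2$ to an identification
$A=(\R/6\Z)\times[-1,1]$. The left--handed Dehn twist along $S$ is
represented by
\[
\tau(s,t)=\bigl(s-3(t+1),\,t\bigr),
\]
smoothed near $\del A$ and extended by the identity. Define
\[
\alpha_i=a_i\cup\overline{a_i},\qquad
\beta_i=b_i\cup\overline{\phi(b_i)},\qquad
\gamma_i=c_i\cup\overline{\phi\tau(c_i)},
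\]
perturbing $\phi$ so that the curves are in general position. By (O2),
the curves $\alpha,\beta$ and the curves $\alpha,\gamma$ form adapted
diagrams for $(Y,\xi,L)$ and $(Y_S,\xi_S,L_S)$ respectively. Their
distinguished generators are $\x=\{x_i\}$ and $\x'=\{x_i'\}$.

\begin{lem}\label{l:triple}
The triple $(\Sigma,\alpha,\beta,\gamma,z,w)$ is subordinate to $S$ with
the surgery framing, and $\Theta=\{\theta_i\}$.
\end{lem}

\begin{proof}
Move $S$ through the pages to $P\times\{\frac34\}$. The disks
$b_i\times[\frac12,1]$ with $i\neq2$ miss $\gamma_2$ and cut $H_\beta$
into a solid torus with core $S$. The surgery reglues
$P\times\{\frac34\}$ by $\tau$, after which $\gamma_2$ bounds the disk
$(c_2\times[\frac12,\frac34])\cup(\tau(c_2)\times[\frac34,1])$. Hence
$\gamma_2$ has the surgery slope. On $b_2$ we have $s+t\equiv0\pmod 6$,
while on $\tau(c_2)$ we have $s+t=-\frac52-2t\in[-\frac92,-\frac12]$. So
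these two arcs are disjoint, and $\beta_2\cap\gamma_2=\{\theta_2\}$. This
gives (S1) with $k=2$.

For $i\neq2$ we have $\tau(c_i)=c_i$, which gives (S2). At $\theta_i$,
one bigon has the same corner as $\Delta_i$ and the other has the opposite
corner. Thus both $\gamma$--sides start at $\theta_i$, and
$\Theta=\{\theta_i\}$. Finally, the segment of $L$ between $z$ and $w$ in
$N_1$ misses $\beta$, $\gamma$ and the bigons, and the rest of $L$ misses
$\alpha$. Pushing the first arc into $H_\beta$ and the second into
$H_\alpha$ gives (S3).
\end{proof}

\subsection{Multiplicities along the binding}

The curves cut the binding $\del P\subset\Sigma$ into arcs. For a domain
$D$, let $m(D)$ be the sum of the multiplicities of $D$ on these arcs.
For a $0$--chain $\sigma$ in $\Sigma-\del P$, let $|\sigma|$ be the sum of
its coefficients at points of $P_+$.

\begin{lem}\label{l:binding}
Every domain $D$ with $n_z(D)=0$ satisfies
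\[
m(D)=|\del\del_\beta D|-|\del\del_\alpha D|.
\]
\end{lem}

\begin{proof}
Walk along the binding with $P_+$ on the left. At each end of each band
we cross $\alpha_i,\gamma_i,\beta_i$, in this order, and between these
groups of crossings we are in the region of $z$. The multiplicities of $D$
at one group therefore read $0,p,q,0$ for some integers $p,q$. The jump
in multiplicity at a crossing is the signed number of times that $\del D$
leaves $P_+$ there. So at this group $\del_\alpha D$ leaves $P_+$ exactly
$p$ times, and $\del_\beta D$ enters $P_+$ exactly $q$ times. Now sum over
all groups, and note that the total signed number of times a $1$--chain
$\eta$ enters $P_+$ is $|\del\eta|$.
\end{proof}

\begin{lem}\label{l:periodic}
A periodic domain with $n_z=0$ which is nonnegative along the binding is
zero. In particular, the triple is admissible.
\end{lem}

\begin{proof}
Such a domain $D$ has $m(D)=0$ by Lemma~\ref{l:binding}, so it vanishes
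along the binding. Every curve crosses the binding, and hence has
coefficient zero in $\del D$. Thus $D$ is a multiple of $\Sigma$, and
$n_z(D)=0$ gives $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:triple} and~\ref{l:periodic}, our triple computes the
surgery maps. The domain $\Delta=\Delta_1+\dots+\Delta_g$ defines a class
$\psi_0\in\pi_2(\Theta,\x,\x')$ with $\mu(\psi_0)=0$,
$\#\mathcal M(\psi_0)=1$ and $n_z(\psi_0)=n_w(\psi_0)=0$. Put
$\s_0=\s(\psi_0)$.

Let $D$ be the domain of any class in $\pi_2(\Theta,\x,\y)$ which
contributes to \eqref{e:map}, for any $\s$. Then $D\geq0$ and $n_z(D)=0$.
Since $|\Theta|=|\x|=g$, Lemma~\ref{l:binding} and \eqref{e:corners} give
\[
0\leq m(D)=|\Theta-\x|-|\x-\y|=|\y|-g\leq0 .
\]
Hence all coordinates of $\y$ lie in $P_+$, which means that $\y=\x'$.
Moreover $D$ vanishes along the binding. So does $\Delta$, and therefore
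the periodic domain $D-\Delta$ is zero by Lemma~\ref{l:periodic}. We
conclude that
\[
f_{\s_0}(\x)=\x',\qquad f_\s(\x)=0\quad\text{for }\s\neq\s_0 .
\]
These identities persist when we set $U=0$. As $\x$ and $\x'$ represent
the Legendrian invariants of $L$ and $L_S$, the theorem follows in both
$\HFKm$ and $\HFKa$, together with the uniqueness of $\s_0$ on the chain
level.
\end{proof}

\end{document}
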